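\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\large \bf ELECTROWEAK PROPERTIES OF LIGHT MESONS FOR ARBITRARY WAVE FUNCTIONS IN RELATIVISTIC HAMILTONIAN DYNAMICS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The pion and kaon form factors of the instant-form quark model are usually regarded as insensitive to the wave function once the mean square radius and the lepton decay constant are fixed. The evidence is a comparison of a few trial functions. We treat all wave functions. The deviation from the oscillator form factor is at most $C\sqrt D+O(D)$, where $D$ is the excess of an explicit kinetic-energy moment, and the best constant $C(Q^2)$ is reduced to quadratures. Without a restriction on $D$ the insensitivity fails: the form factor can approach the Dirac form factor of the quarks. No finite set of measurements on an oscillator state determines the quark masses, radii or anomalous magnetic moments. A closed-form solution with point-like quarks reproduces $f_\pi$, the pion radius and the data up to 2.45 GeV$^2$.
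\end{abstract}

{\large \bf Introduction}

The pion form factor has been measured at Jefferson Lab up to $Q^2=2.45$ GeV$^2$ \cite{Hub}, and the 12 GeV program extends the range for the pion and the kaon. To learn about constituent quarks from such data, one must know how much of the form factor depends on the unknown wave function.

Krutov and Troitsky \cite{KT97} studied this question in the instant form of relativistic Hamiltonian dynamics (RHD) \cite{KP}. They compared four wave functions at fixed mean square radius (MSR). They found a weak dependence on the wave function, a strong dependence on the quark anomalous magnetic moments, and no joint description of the MSR and the decay constant with point-like quarks.

The weak dependence was later used to estimate the quark mass \cite{KT01}, to predict form factors \cite{KTT09,TT13,KTT17} and to study their asymptotics \cite{KRT26}. Similar observations exist on the light front \cite{Sch,CP}, although high-momentum components are known to matter there \cite{Car}. These works use particular families of wave functions. We know of no result that covers all of them.

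Here we give such results for $\pi^+$ and $K^+$. Theorem 1 proves the weak dependence under a condition on a single moment, with the optimal rate and constant. Theorem 2 shows that some such condition is necessary. Theorem 3 shows that small changes of the quark parameters can be compensated exactly by the wave function. An explicit example then describes the pion data without quark structure. All calculated numbers come from closed formulas.

\bigskip
{\large \bf Lepton decay constant of mesons}

Let the constituents have masses $M_1,M_2>0$ and relative momentum $k$. Put
$$
E_j=\sqrt{k^2+M_j^2},\quad \sqrt s=E_1+E_2,\quad s_0=(M_1+M_2)^2,\quad \beta=2k/\sqrt s,
$$
and $\delta^2=(M_1-M_2)^2$, $\eta^2=(M_1^2-M_2^2)^2$. In place of the real radial function $u(k)$ we use
\begin{equation}
\psi(s)=\frac{s^{1/4}\sqrt{1-\eta^2/s^2}}{4\sqrt\pi}\,u(k),\qquad
(\psi_1,\psi_2)=\pi\int_{s_0}^\infty\beta\,\psi_1\psi_2\,ds .
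\end{equation}
Then $\|\psi\|^2=\int u^2k^2dk=1$, and the RHD wave function is $\varphi=4\sqrt\pi\,k\psi$.

In this normalization the decay constant is $f=\int G_0\varphi\,d\sqrt s$, with \cite{KT97,KTT17}
$$
G_0=\frac{\sqrt3}{2\pi\sqrt{2s}}\left[\sqrt{(E_1+M_1)(E_2+M_2)}-\sqrt{(E_1-M_1)(E_2-M_2)}\right].
$$
The square of the bracket is $2(E_1E_2+M_1M_2-k^2)=s_0(1-\delta^2/s)$. Therefore
\begin{equation}
f=(\ell,\psi),\qquad \ell(s)=\frac1s\sqrt{\frac{3s_0(s-\delta^2)}{8\pi^3}} .
\label{f}
\end{equation}
Note that $\|\ell\|^2$ diverges logarithmically.

\bigskip
{\large \bf Electromagnetic form factors of mesons}

The quarks have charges $e_j>0$ with $e_1+e_2=1$, anomalous moments $\kappa_j>-e_j$ and mean square radii $r_j^2\ge0$. Their Sachs form factors are
$$
G_E=e_jf_j,\qquad G_M=(e_j+\kappa_j)f_j,\qquad f_j=[1+\ln(1+r_j^2Q^2/6)]^{-1}.
$$
In the $j$-th term of a sum, $m$ is the mass of the struck quark $j$ and $\bar m$ is that of the spectator. We set $\delta=m-\bar m$, $\eta=\bar m^2-m^2$, $\tau=Q^2/4m^2$ and
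$$
\sigma=s+s'+Q^2,\quad \lambda=\sigma^2-4ss',\quad
\xi^2=Q^2(ss'-\eta\sigma+\eta^2)-m^2\lambda .
$$
The model is defined by $F=\int d\sqrt s\,d\sqrt{s'}\,\varphi(s)\,g_0\,\varphi(s')$, where (see \cite{BKT} and the Appendix of \cite{KTT17})
\begin{equation}
g_0=\frac{Q^2\sigma}{8kk'\lambda^{3/2}}\sum_j\frac{\theta(\xi^2)}{\sqrt{1+\tau}}
\left[(\sigma-2\eta)G_E\cos\omega+\frac\xi m\,G_M\sin\omega\right].
\label{g0}
\end{equation}
The Wigner angle is $\omega=\arctan(\xi/A_1)+\arctan[(a+2m)\xi/A_2]$, with $a=\sqrt s+\sqrt{s'}$ and
\begin{align*}
A_1&=\bar m(a^2+Q^2)+a(\sqrt{ss'}+\eta),\\
A_2&=m\sigma(a+2m)+\sqrt{ss'}\,(4m^2+Q^2)-\eta(2ma-Q^2).
\end{align*}

We first rewrite (\ref{g0}) as an overlap of Drell--Yan--West type. The ingredients are known. The link between double dispersion integrals and light-front overlaps is given in \cite{Mel,DD}, and Desplanques and Dong \cite{DD} summed the Wigner angles for the pion.

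Put $X=m(s+s'-2\delta^2)+\bar mQ^2>0$. Multiplying out gives
\begin{align*}
X^2+\xi^2&=(4m^2+Q^2)(s-\delta^2)(s'-\delta^2),\\
(X+i\xi)(A_1-i\xi)&=(\sqrt s-\delta)(\sqrt{s'}-\delta)\,[A_2+i(a+2m)\xi].
\end{align*}
The second identity shows that $\tan\omega=\xi/X$. The first then gives $\cos\omega\ge(1+\tau)^{-1/2}$.

For $0<x<1$ and two-dimensional vectors $\vec p,\vec q$ with $|\vec q\,|=Q$, let
\begin{equation}
t=\frac{1-x}x,\quad s=p^2+\frac{m^2}x+\frac{\bar m^2}{1-x},\quad
s'=s+2\sqrt t\,\vec p\cdot\vec q+tQ^2 .
\label{xp}
\end{equation}
Thus $s'$ results from the shift $\vec p\to\vec p+\sqrt t\,\vec q$. This shift is a unitary operator $S_j$ on $L^2(dx\,d^2p)$. At fixed $s$ the variable $x$ fills an interval of length $\beta$, so $\int dx\,d^2p\,\psi^2=\|\psi\|^2$.

At fixed $x$, the density of $(s,s')$ under $d^2p$ is $\theta(P)/\sqrt P$, where $P=4tp^2Q^2-(s'-s-tQ^2)^2$. Eliminating $p^2$ gives
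$$
x^2P=-\lambda x^2+2Q^2(\sigma-2\eta)x-Q^2(4m^2+Q^2).
$$
This quadratic has discriminant $16Q^2\xi^2$. It is negative outside $[0,1]$, because the expression for $tp^2$ is negative there. Integration over $x$ between its roots gives the density
\begin{equation}
\pi Q^2(\sigma-2\eta)\,\lambda^{-3/2}\,\theta(\xi^2).
\label{dens}
\end{equation}
Comparing with (\ref{g0}), we obtain
\begin{gather}
F(Q^2)=(\psi,K\psi)=\sum_j\int dx\,d^2p\;\psi(s)\,\mu_j\,\psi(s'),\label{F}\\
\mu_j=\frac{\sigma}{2\sqrt{ss'(1+\tau)}}
\left[G_E\cos\omega+G_M\frac{\xi\sin\omega}{m(\sigma-2\eta)}\right].\label{mu}
\end{gather}

Introduce the Dirac form factors of the quarks and the MSR of their sum:
\begin{equation}
F_D^j=\frac{G_E+\tau G_M}{1+\tau},\quad F_D=\sum_jF_D^j,\quad
r_D^2=\sum_j\Big(e_jr_j^2-\frac{3\kappa_j}{2M_j^2}\Big).
\label{FD}
\end{equation}
On any range $0<Q\le Q_{\max}$ the weights have two properties.

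(a) $\mu_j\ge G_E/(1+\tau)>0$. The ratio $(\mu_j-e_j)/Q^2$ is bounded uniformly in $x,\vec p,Q$ and has a pointwise limit as $Q\to0$.

(b) As $p\to\infty$ at fixed $x$, $(\mu_j-F_D^j)/Q^2\to0$ uniformly in $Q$.

The lower bound follows from $\sigma\ge2\sqrt{ss'}$ and the bound on $\cos\omega$. For the rest, use
$$
\xi^2+m^2\lambda=Q^2[(s-\eta)(s'-\eta)-\eta Q^2],
$$
where both terms on the left are nonnegative. The ratios $\lambda/(Q^2ss')$ and $\xi^2/(Q^2ss')$ are therefore bounded. By (\ref{xp}) they have limits as $Q\to0$, and they tend to 0 and 1, uniformly in $Q$, as $p\to\infty$. Also $s-\delta^2\ge{\rm const}\cdot s$ and $\sigma-2\eta\ge{\rm const}\sqrt{ss'}$, since $\delta^2,|\eta|<s_0$. Substituting
$$
\frac{\sigma^2}{4ss'}=1+\frac{\lambda}{4ss'},\qquad
\sin^2\omega=\frac{\xi^2}{(4m^2+Q^2)(s-\delta^2)(s'-\delta^2)}
$$
into (\ref{mu}) gives (a) and (b). In particular, $K$ is a bounded symmetric operator.

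To obtain the MSR, define
$$
W(s)=\sum_je_j\int_0^1dx\;t\,\Big(s-\frac{m^2}x-\frac{\bar m^2}{1-x}\Big)_+,\qquad
R[\psi]=6\pi\int W\Big(\frac{d\psi}{ds}\Big)^2ds .
$$
The function $W$ is of order $(s-s_0)^{3/2}$ at threshold and of order $s\ln s$ at infinity. Fourier transformation in $\vec p$ and the inequality $|e^{iy}-1|\le|y|$ give
\begin{equation}
\sum_je_j\|S_j\psi-\psi\|^2\le\tfrac13Q^2R[\psi].
\label{shift}
\end{equation}
By dominated convergence the ratio of the two sides tends to 1 as $Q\to0$. Writing $\mu_j=e_j+(\mu_j-e_j)$ in (\ref{F}), we find
\begin{equation}
r^2[\psi]=-6\,dF/dQ^2\big|_{0}=R[\psi]+(\psi,V\psi).
\label{r}
\end{equation}
Here $V(s)$ is the sum over $j$ of the averages of $-6\lim_{Q\to0}(\mu_j-e_j)/Q^2$ at fixed $s$. By (a) and (b), $V$ is bounded and $V(\infty)=r_D^2$.

For the pion, $M_j=M$, $f_j=f_q$, $r_j=r_q$ and $X=M\sigma$. With $\kappa=\kappa_u+\kappa_{\bar d}$ and $L=\ln\frac{1+\beta}{1-\beta}$, the formulas become
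\begin{gather}
\sum_j\mu_j=f_q\,(1+\kappa\sin^2\omega),\qquad 0\le\sin^2\omega\le\frac\tau{1+\tau},\label{pion}\\
W=s(L-2\beta),\qquad V=r_q^2-\frac{3\kappa}{2M^2}\Big[1-\frac{(1-\beta^2)L}{2\beta}\Big].\nonumber
\end{gather}

Dropping the factor $\sigma/(2\sqrt{ss'})$ from (\ref{mu}) gives the light-front form factor \cite{DD}. Properties (a) and (b) survive, so Theorems 1--3 below hold for that current too.

\bigskip
{\large \bf Wave function of mesons}

We call $\psi$ {\it admissible} if $\|\psi\|=1$, $R[\psi]<\infty$ and (\ref{f}) converges absolutely. Let $g$ be the admissible function with $u\propto\exp(-k^2/2b^2)$, and let $F_g$ be its form factor. We need three facts about $g$.

{\it 1. The kinetic excess.} Define
\begin{equation}
U=-\frac{6}{\beta g}\frac{d}{ds}\Big(W\frac{dg}{ds}\Big),\quad T=-U-V,\quad
D[\psi]=6\pi\int Wg^2\Big(\frac{d}{ds}\frac\psi g\Big)^2ds .
\end{equation}
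The function $U$ is bounded above. The function $T$ is bounded below and grows as $k^2\ln k$. In the nonrelativistic limit for equal masses, $T=k^2/4b^4+{\rm const}$, so $T$ plays the role of a kinetic energy.

Integration by parts gives
\begin{equation}
R[\psi]=D[\psi]+(\psi,U\psi),\qquad r^2[\psi]=D[\psi]-(\psi,T\psi).
\label{gs}
\end{equation}
The boundary term at threshold vanishes with $W$. At infinity one may use a smooth cutoff at $s\sim n$, whose derivative contributes $O(n^{-1}\ln n)\|\psi\|^2$. If $\psi$ has the same MSR as $g$, then
\begin{equation}
D[\psi]=(\psi,T\psi)-(g,Tg)\ge0 .
\label{D}
\end{equation}
Thus the oscillator minimizes the mean of $T$ at given MSR, and $D$ is the excess over this minimum.

Let $h\perp g$. Then $D[h]$ is the average of $\gamma\,[d(h/g)/dk]^2$ with the normalized weight $k^2e^{-k^2/b^2}$, where $\gamma=6(W/\beta)(dk/ds)^2$. The behaviour of $W$ implies $\gamma_0=\inf\gamma>0$. For the pion, $\gamma=3(L-2\beta)/8\beta^3$ and $\gamma_0=1/4$. With $\gamma$ replaced by 1, this form is that of the radial oscillator, whose eigenvalues are $4n/b^2$, $n=0,1,\dots$ Hence
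\begin{equation}
\|h\|^2\le\frac{b^2}{4\gamma_0}\,D[h].
\label{gap}
\end{equation}
By (\ref{gs}), $(h,sh)$ is also bounded by a multiple of $D[h]$.

{\it 2. The dual norm.} Let $\|w\|_*$ be the supremum of $(w,h)$ over $h\perp g$ with $D[h]\le1$. It is finite if $\|w/\sqrt s\|<\infty$, which includes $w=\ell$. Integration by parts gives $(w,h)=\int J_w\,d(h/g)$, where
$$
J_w(s)=\pi\int_s^\infty\beta g\,[w-(g,w)g]\,ds .
$$
The Schwarz inequality and its case of equality then give
\begin{equation}
\|w\|_*^2=\int_{s_0}^\infty\frac{J_w^2\,ds}{6\pi Wg^2}.
\label{dual}
\end{equation}

{\it 3. Linear independence.} For distinct $Q_1,\dots,Q_N>0$, the functions
\begin{equation}
g,\quad Tg,\quad \ell,\quad K(Q_1^2)g,\ \dots,\ K(Q_N^2)g
\label{ind}
\end{equation}
are linearly independent.

To see this, compare them as $s\to\infty$. The condition $\xi^2>0$ becomes $e^{-2\zeta}<s'/s<e^{2\zeta}$ in this limit, where $\sinh\zeta=\sqrt\tau$. The density (\ref{dens}) is at least ${\rm const}/s^2$ on its support, and $\mu_j$ lies between positive constants. Therefore
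$$
\ln(Kg)(s)=-\frac{s}{8b^2}\,[e^{-2\zeta}+o(1)],
$$
with $\zeta$ taken for the lighter quark. Different $Q_i$ give different decay rates. All these functions decay faster than $\ell$ and more slowly than $g$ and $Tg$. The last two are independent because $T$ is not constant.

\bigskip
{\large \bf Calculations and results}

We begin with the weak dependence. Bounding an observable through an energy excess is an idea from quantum chemistry \cite{EW}. Here the constraints on $r^2$ and $f$ are used to make the bound optimal.

\medskip
{\bf Theorem 1.} {\it Let an admissible $\psi$ have the same MSR $r^2$ and decay constant $f$ as $g$, and let $D$ be its excess (\ref{D}). Then, for every $Q>0$,
\begin{equation}
|F-F_g|\le C\sqrt D+C_1D,\qquad
C=2\min_{\nu,\nu'}\|Kg-\nu Tg-\nu'\ell\|_* ,
\label{main}
\end{equation}
where, at the minimizing $\nu,\nu'$,
$$
C_1=|\nu|+\frac{b^2}{4\gamma_0}\Big[2\|K\|+|\nu|\big(\sup U_++\sup|V-r^2|\big)+2|\nu'|f\Big].
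$$
The constant $C$ is positive and optimal: for either sign there are such $\psi$ with $D\to0$ and $F-F_g=\pm C\sqrt D+O(D)$. If only the MSR is fixed, the same holds with $\nu'=0$.}

{\it Proof.} Write $\psi=cg+h$ with $h\perp g$, so that $c^2=1-\|h\|^2$ and $D[h]=D$. By (\ref{gs}), the two constraints read
\begin{equation}
2c\,(Tg,h)=R[h]+(h,(V-r^2)h),\qquad (\ell,h)=(1-c)f .
\label{con}
\end{equation}
Put $w=Kg-\nu Tg-\nu'\ell$. Then
$$
F-F_g=2c\,(w,h)+(h,(K-F_g)h)+2c\nu\,(Tg,h)+2c\nu'(\ell,h).
$$
The first term is at most $C\sqrt D$ in modulus, and the second at most $2\|K\|\,\|h\|^2$. For the third, use (\ref{con}) and $0\le R[h]\le D+\sup U_+\|h\|^2$.

The overall sign of $\psi$ has no physical meaning, so the decay constant is $|(\ell,\psi)|$. We fix the sign by $c\ge0$, and by equal decay constants we mean $(\ell,\psi)=(\ell,g)$ in this convention. Then $0\le1-c\le\|h\|^2$, which bounds the fourth term. Together with (\ref{gap}), this proves (\ref{main}). (The remaining case $(\ell,\psi)=-f$ forces $D\ge f^2/\|\ell\|_*^2$, and it is covered by the version with $\nu'=0$.)

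By the independence of (\ref{ind}), $w$ is not a multiple of $g$, so $C>0$. Let $h_0\perp g$, with $D[h_0]=1$, attain $\|w\|_*$. The minimization over $\nu,\nu'$ is an orthogonal projection. Hence $(Tg,h_0)=(\ell,h_0)=0$ and $(Kg,h_0)=C/2$.

Choose $h_1,h_2\perp g$ on which the functionals $(Tg,\cdot)$ and $(\ell,\cdot)$ form an invertible matrix. Put $h=\pm\epsilon h_0+y_1h_1+y_2h_2$. The implicit function theorem solves (\ref{con}) with $y_i=O(\epsilon^2)$. Then $\sqrt D=\epsilon+O(\epsilon^2)$ and $F-F_g=\pm C\epsilon+O(\epsilon^2)$. If only the MSR is fixed, omit $\ell$ throughout. $\square$

\medskip
The size of $C$ can be illustrated with the nonrelativistic kernel, for point-like quarks of equal mass and with only the MSR fixed. Put $z=Q^2r^2/6$. Up to sign, the element of $K$ between $g$ and the $n$-th radial oscillator state is $e^{-z}z^n/\sqrt{n!\,(3/2)_n}$. The multiplier $\nu$ removes the term $n=1$, so
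$$
C^2r^2=\frac32\,e^{-2z}\sum_{n\ge2}\frac{z^{2n}}{n\;n!\,(3/2)_n}.
$$
At $z=2.3$, near its maximum, this equals $0.040$. The function $u\propto(1+k^2/b'^2)^{-3}$ used in \cite{KT97} has $D=5r^2/49$, so $C\sqrt D=0.064$. Its exact form factor is $(7+y)/[7(1+y)^4]$ with $y=7z/27$, which differs from $e^{-z}$ by $0.067$. The leading term of (\ref{main}) thus has the size of the actual model dependence.

Next we remove the restriction on $D$.

\medskip
{\bf Theorem 2.} {\it Let $\psi_0$ be smooth, positive and admissible, with observables $f_0$, $r_0^2$, $F_0$. Take $0<\alpha<1$ and any numbers
$$
f>\sqrt{1-\alpha}\,f_0,\qquad r^2>(1-\alpha)r_0^2+\alpha r_D^2 .
$$
There are smooth positive admissible functions that have exactly these $f$ and $r^2$, and whose form factors converge to $(1-\alpha)F_0+\alpha F_D$ uniformly on bounded ranges of $Q$.}

{\it Proof.} Let $\chi\ge0$ be a smooth bump supported in $[1,2]$, and use units with $s_0=1$. Consider three sequences as $n\to\infty$.

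The first is a core, $\psi_1\propto\chi\big((s-n)/n^{3/4}\big)$, normalized by $\|\psi_1\|=1$. It has $(\ell,\psi_1)=O(n^{-1/8})$ and $R[\psi_1]=O(n^{-1/2}\ln n)$. By (\ref{shift}), $\|S_j\psi_1-\psi_1\|\to0$. Property (b) and bounded convergence in $x$ then give $(\psi_1,K\psi_1)\to F_D$ and $r^2[\psi_1]\to r_D^2$.

The second is a tail, $\psi_2\propto s^{-1/2}\chi(n^{-1}\ln s)$, normalized by $(\ell,\psi_2)=1$. Its amplitude is of order $1/n$. Hence $\|\psi_2\|^2=O(1/n)$ and $R[\psi_2]\to0$.

The third is a halo, $\psi_3\propto\chi\big(n(s-1)\big)$, normalized by $R[\psi_3]=1$. Its amplitude is of order $n^{1/4}$. Hence $\|\psi_3\|^2=O(1/n)$ and $(\ell,\psi_3)\to0$.

Let $\psi$ be the normalized multiple of
$$
\sqrt{1-\alpha}\,\psi_0+\sqrt\alpha\,\psi_1+y_1\psi_2+y_2\psi_3,\qquad y_1,y_2>0 .
$$
All cross terms vanish in the limit. In $R$ this follows from the Schwarz inequality, applied for the pair $\psi_0,\psi_3$ on the shrinking support of $\psi_3$. In the norm, in $V$ and in $K$, only the pair $\psi_0,\psi_1$ needs attention. For it $(\psi_0,\psi_1)\to0$ and
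$$
|(\psi_0,K\psi_1)|\le{\rm const}\sum_j\big[(\psi_0,\psi_1)+\|S_j\psi_1-\psi_1\|\big]\to0 .
$$
So $F\to(1-\alpha)F_0+\alpha F_D$ and
$$
(\ell,\psi)\to\sqrt{1-\alpha}\,f_0+y_1,\qquad r^2[\psi]\to(1-\alpha)r_0^2+\alpha r_D^2+y_2^2,
$$
uniformly for bounded $y_1,y_2$. These limits take the prescribed values at a point with $y_1,y_2>0$. Take a small rectangle around it. For large $n$, $(\ell,\psi)-f$ has opposite signs on one pair of opposite sides, and $r^2[\psi]-r^2$ on the other pair. The Poincar\'e--Miranda theorem gives a common zero. $\square$

\medskip
Taking $\alpha$ close to 1 shows that {\it every} pair $f>0$, $r^2>r_D^2$ is realized by a nodeless wave function. This has three consequences.

First, point-like quarks have $r_D=0$. They can therefore reproduce the measured $f$ and $r^2$ of either meson exactly, at any quark masses.

Second, for the pion with $\kappa\ge0$, Eq.~(\ref{pion}) and the Schwarz inequality give $F\le F_D$. Hence, at any fixed $f>0$ and $r^2>r_D^2$,
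\begin{equation}
\sup_\psi F_\pi(Q^2)=f_q(Q^2)\Big(1+\frac{\kappa\,Q^2}{4M^2+Q^2}\Big).
\label{sup}
\end{equation}
The parameters of \cite{KT01,KTT17} are $M=0.22$ GeV, $\kappa=0.0268$ and $r_q^2=0.3/M^2$. They give $r_D^2=0.21$ fm$^2$, and (\ref{sup}) equals $0.45$ at 2.45 GeV$^2$. The measured value, which the usual wave functions describe, is about $0.17$.

Third, the restriction $r_K^2\ge0.39$ fm$^2$, found at fixed $f_K$ in \cite{KTT17}, depends on the wave function chosen there. With the same quark parameters and $M_s=0.27$ GeV, every value above $r_D^2=0.29$ fm$^2$ occurs.

The functions used in Theorem 2 contain widely separated scales. The next result needs only small smooth deformations.

\medskip
{\bf Theorem 3.} {\it Compute $f$, $r^2$ and $F(Q_1^2),\dots,F(Q_N^2)$ with an oscillator function and quark parameters $M_j,\kappa_j,r_j^2$. For all sufficiently close values of the quark parameters, exactly the same $N+2$ numbers are given by a smooth, positive, decreasing $u(k)$ that coincides with the Gaussian outside a finite interval.}

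{\it Proof.} By (\ref{gs}), the gradients of $\|\psi\|^2$, $r^2$, $f$ and $F(Q_i^2)$ at $g$ are $2g$, $-2Tg$, $\ell$ and $2K(Q_i^2)g$. They are linearly independent. Hence there are $N+3$ smooth functions $u_i$, compactly supported in $k>0$, such that the Jacobian of these quantities for $u=u_g+\sum y_iu_i$ is invertible at $y=0$.

The quantities are polynomials in $y$. Their coefficients are continuous in the quark parameters, by dominated convergence in (\ref{f}), (\ref{F}) and (\ref{r}). The implicit function theorem gives a solution $y$ that tends to zero with the change of parameters. For small $y$ the function $u$ stays positive and decreasing. $\square$

\medskip
Theorem 3 is local. For the existing pion data one can go all the way to point-like quarks, $f_q=1$ and $\kappa=0$. Point-like descriptions are known for the light-front current \cite{CP}. For the current (\ref{g0}), quark structure has been part of the fits since \cite{KT97}.

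By (\ref{pion}), the total weight in (\ref{F}) is now 1. Let $v=4M^2/s$ and $l=n+n'$. Combine the denominators with a Feynman parameter $y$ and integrate over $\vec p$. This gives
$$
(v^n,Kv^{n'})=\frac{4^l\pi M^2}{l-1}\int_0^1dx\,[x(1-x)]^{l-1}
\Big\langle\big[1+4\tau y(1-y)(1-x)^2\big]^{1-l}\Big\rangle,
$$
where the average is taken with weight $y^{n-1}(1-y)^{n'-1}$. Expand in $\tau$, integrate term by term and continue analytically. With $B$ the Euler beta function, the result is
\begin{equation}
(v^n,Kv^{n'})=4\pi M^2B(l-1,\tfrac32)\;{}_3F_2\big(n,n',l-1;\,l,l+\tfrac12;\,-\tau\big).
\label{3F2}
\end{equation}
Likewise, $(\ell,v^n)=2M^2\sqrt{3/2\pi}\,B(n-\frac12,\frac32)$.

Now take the positive decreasing function
\begin{equation}
\psi\propto v^3+v^2+\tfrac1{10}v .
\label{ex}
\end{equation}
The right-hand side has squared norm $4\pi M^2{\cal N}$, where ${\cal N}=1201/2310$. The formulas above give
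$$
f_\pi=\frac{19}{80}\sqrt{\frac3{2{\cal N}}}\,M=0.4034\,M,\qquad r_\pi^2=\frac{1.157}{M^2}.
$$
For integer exponents the series (\ref{3F2}) is elementary. Put $\sinh\zeta=\sqrt\tau$ and $Y=\zeta\coth\zeta-1$. Partial fractions and the recurrence for $B(i,\frac32)$ reduce it to the sums
$$
\sum_{i\ge1}B(i,\tfrac32)(-\tau)^i=-2Y,\qquad
\sum_{i\ge1}B(i,\tfrac32)\frac{(-\tau)^i}{i}=4Y-2\zeta^2 .
$$
For (\ref{ex}) this yields
\begin{align}
{\cal N}F_\pi={}&\zeta^2\Big(\frac1{50\tau}-\frac4{5\tau^2}+\frac{126}{5\tau^3}-\frac{144}{\tau^4}+\frac{360}{\tau^5}\Big)\nonumber\\
&+Y\Big(-\frac1{25\tau}+\frac{48}{5\tau^2}-\frac{452}{5\tau^3}+\frac{456}{\tau^4}-\frac{504}{\tau^5}\Big)\nonumber\\
&+\frac{26}{75\tau}-\frac{118}{15\tau^2}+\frac{224}{5\tau^3}-\frac{192}{\tau^4}.
\label{closed}
\end{align}

At $M=0.323$ GeV we obtain $f_\pi=130.3$ MeV and $r_\pi=0.657$ fm. The measured values are $130.2\pm1.2$ MeV and $0.659\pm0.004$ fm \cite{PDG}. The table compares (\ref{closed}) with all the points of Table I in \cite{Hub}. The second error is the model uncertainty of the extraction.

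\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ccl}
\hline
$Q^2$, GeV$^2$ & Eq.~(\ref{closed}) & Experiment\\
\hline
0.35 & 0.602 & $0.632\pm0.023$\\
0.60 & 0.465 & $0.433\pm0.017^{+0.137}_{-0.036}$\\
0.70 & 0.425 & $0.473\pm0.023^{+0.038}_{-0.034}$\\
0.75 & 0.408 & $0.341\pm0.022^{+0.078}_{-0.031}$\\
1.00 & 0.338 & $0.312\pm0.016^{+0.035}_{-0.019}$\\
1.60 & 0.236 & $0.233\pm0.014^{+0.013}_{-0.010}$\\
1.60 & 0.236 & $0.243\pm0.012^{+0.019}_{-0.008}$\\
2.45 & 0.164 & $0.167\pm0.010^{+0.013}_{-0.007}$\\
\hline
\end{tabular}
\end{center}

With the errors added in quadrature and treated as independent, $\chi^2\approx4.5$ for the eight points. This is a fit: $M$ and the two coefficient ratios in (\ref{ex}) were chosen with the data in view. The function (\ref{ex}) has finite mean $\sqrt s$ but $D=\infty$, so Theorem 1 does not tie it to the oscillator.

Two questions are left open. We have not evaluated the quadrature (\ref{dual}) at physical quark masses, and we have not found the lower counterpart of (\ref{sup}).

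We draw the following conclusions.

1. The pion and kaon form factors depend weakly on the wave function throughout the class with small kinetic excess $D$. The half-width of the allowed band is $C\sqrt D+O(D)$, and $C$ cannot be reduced.

2. The decay constant and the MSR alone do not ensure weak dependence. For the pion with $\kappa\ge0$, the best upper bound they allow is the Dirac form factor of the quarks.

3. Estimates of the quark mass and structure from these observables rest on an assumption about the shape of the wave function. The values of $f_\pi$ and $r_\pi$ and the data of \cite{Hub} do not require internal quark structure in this model.

\end{document}
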